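\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\nleT}{\nleq_{\mathrm{T}}}
\newcommand{\eqT}{\equiv_{\mathrm{T}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Model completeness and the exact degree\\of the elementary diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

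\begin{document}

\maketitle

\begin{abstract}
Harrison-Trainor and Tan proved that a complete theory is relatively decidable exactly when it becomes model complete after naming a realization of some formula. We determine the worst-case Turing degree of the elementary diagram for every complete theory $T$. Let $h$ be least such that, after naming a realization of some formula, every formula is equivalent to an $\exists_{h+1}$ formula, with $h=\omega$ if there is no such number. Then $T$ and the $h$th jump of a model always compute its elementary diagram. If $h\geq 1$, there are models in which, for all $m\leq h$ simultaneously, the $\exists_m$ diagram has the degree of the $m$th jump. We also characterize relative decidability of incomplete theories in terms of their completions, and show that the decidable theories whose computable models are all decidable have a $\Pi^0_2(\emptyset^{(\omega)})$-complete index set.
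\end{abstract}

\section{Introduction}

Counting quantifiers gives a crude bound on the difficulty of deciding first-order statements about a countable structure: each block of quantifiers costs one Turing jump of the atomic diagram. Familiar theories usually do much better, because they eliminate all but a few blocks of quantifiers. For instance, the computable models of a decidable model complete theory are decidable, and an elimination theorem shows that the computable models of a trivial strongly minimal theory are $\mathbf{0}''$-decidable \cite{GHLLM}. We prove that for a complete theory nothing else can account for a saving in all models. The crude bound is attained, at all levels at once, up to the level at which an elimination theorem takes over.

Languages will be computable. Unless we say otherwise, structures have domain $\N$ and are identified with their atomic diagrams, and complete theories are assumed to have infinite models. For $m<\omega$, let $D_m(\cA)$ be the set of $\exists_m$ sentences with parameters that are true in $\cA$, and let $D_\omega(\cA)$ be the elementary diagram. The crude bound is
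\[ D_m(\cA)\leT \cA^{(m)} \qquad (m\leq\omega). \]

A theory $T$ is \emph{relatively decidable} if $D_\omega(\cA)\leT T\oplus\cA$ for every $\cA\models T$. The notion is due to Chubb, Miller, and Solomon \cite{CMS}, who showed that its uniform version is equivalent to model completeness. Harrison-Trainor and Tan \cite{HT} then proved their conjecture on the non-uniform version for complete theories: such a theory $T$ is relatively decidable if and only if $T\cup\{\chi(\bar c)\}$ is model complete for some formula $\chi$ consistent with $T$. This is the bottom level of the following hierarchy.

\begin{definition}
A theory is \emph{$n$-model complete} if, modulo the theory, every formula is equivalent to an $\exists_{n+1}$ formula. The \emph{height} $h(T)$ of a complete theory $T$ is the least $n$ for which there is a formula $\chi(\bar x)$ such that $T\models\exists\bar x\,\chi(\bar x)$ and $T\cup\{\chi(\bar c)\}$ is $n$-model complete, where $\bar c$ are new constants. If there is no such $n$, then $h(T)=\omega$.
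\end{definition}

\noindent For example, the theories of $(\N,x\mapsto x+1)$, $(\N,<)$, and $(\N,+,\cdot)$ have heights $0$, $1$, and $\omega$. Our main result is that the height is exactly the number of jumps needed.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
Let $T$ be a complete theory and let $h=h(T)$.
\begin{enumerate}
\item Every $\cA\models T$ satisfies $D_\omega(\cA)\leT T\oplus\cA^{(h)}$.
\item If $h\geq1$, then every Turing degree in some cone contains a model $\cA\models T$ such that
\[ D_m(\cA)\eqT\cA^{(m)}\quad\text{for all } m\leq h, \]
including $m=\omega$ when $h=\omega$.
\end{enumerate}
\end{restatable}

\begin{corollary}\label{cor:main}
For a complete theory $T$ and $n<\omega$, the following are equivalent.
\begin{enumerate}
\item $h(T)\leq n$.
\item $D_\omega(\cA)\leT T\oplus\cA^{(n)}$ for every $\cA\models T$.
\item There is a set $X$ such that $D_{n+1}(\cA)\leT (X\oplus\cA)^{(n)}$ for every $\cA\models T$.
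\end{enumerate}
\end{corollary}

\noindent The theorem of Harrison-Trainor and Tan is the equivalence of (1) and (2) for $n=0$. Even at that level we get more. It is enough to assume that every model computes its \emph{existential} diagram, and if this fails then there is a model whose existential diagram computes its jump.

The proof in \cite{HT} plays a recursively saturated model against a model omitting many types. We use instead a scale of intermediate models, which are generic for conditions consisting of one arbitrary formula and a possibly infinite set of $\forall_k$ formulas. In Section \ref{sec:complete}, the conditions with $k=n+1$ give a partial type over which $T$ is $n$-model complete. The conditions with $k=n$ show that realizations of finite parts of this type can be found by $\exists_{n+1}$ searches, apart from two fixed formulas. To dispose of those we borrow the last step of \cite{HT}, naming a tuple over which they become simple. Section \ref{sec:coding} obtains the exact degrees by iterating the Posner--Robinson theorem.

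There are two closely related lines of work. For copies of a single structure, the basic definability theorem is due to Ash, Knight, Manasse, and Slaman \cite{AKMS} and Chisholm \cite{Chisholm}, and Harizanov, Knight, and Morozov \cite{HKM} studied the degrees of the diagrams $D_m$ and when they collapse. For a definition that works uniformly across all models of a theory, Keisler \cite{Keisler} showed that infinitary logic saves no quantifier alternations; see also Harrison-Trainor and Kretschmer \cite{HK} and Andrews, Gonzalez, Lempp, Rossegger, and Zhu \cite{AGLRZ}. In our setting the algorithm may change from model to model, and the conclusion must nevertheless be a finitary statement about the theory.

We can also drop completeness. Harrison-Trainor and Tan showed that relative decidability of arbitrary theories is $\boldsymbol\Pi^1_1$-complete, so a characterization must contain some quantifier over infinite objects. A quantifier over completions suffices.

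\begin{restatable}{theorem}{incompletetheorem}\label{thm:incomplete}
Let $T$ be any theory.
\begin{enumerate}
\item $T$ is relatively decidable if and only if for every completion $S$ of $T$ there is a formula $\chi(\bar x)$ such that
\begin{enumerate}
\item $S\models\exists\bar x\,\chi(\bar x)$,
\item $S\cup\{\chi(\bar c)\}$ is model complete, and
\item $S\cup\{\chi(\bar c)\}$ is axiomatized by a $T$-c.e.\ set of sentences together with a set of existential sentences.
\end{enumerate}
\item $D_\omega(\cA)$ is arithmetical in $T\oplus\cA$ for every $\cA\models T$ if and only if every completion of $T$ has finite height. In that case $D_\omega(\cA)$ is arithmetical in $\cA$ alone.
\end{enumerate}
\end{restatable}

\noindent Condition (c) is automatic for complete $T$, but it cannot be omitted in general. Let $T$ say that the unary predicates $U_0,U_1,\ldots$ are disjoint and have at most one element each. Every completion is model complete, yet there is a computable model in which $\{i : U_i\neq\emptyset\}$ is the halting set.

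Goncharov asked for a characterization of the decidable theories all of whose computable models are decidable (see \cite{HT}). One might hope to answer this by removing the cone from Theorem \ref{thm:main}. That is impossible, as Corollary \ref{cor:cone} shows. In fact, no characterization has lower quantifier complexity than the definition.

\begin{restatable}{theorem}{goncharovtheorem}\label{thm:goncharov}
There is a computable language in which the index set of the decidable theories all of whose computable models are decidable is $\Pi^0_2(\emptyset^{(\omega)})$ $m$-complete. The same holds for complete decidable theories.
\end{restatable}

\noindent Harrison-Trainor and Tan conjectured that this index set is $\Sigma_{\omega+2}$ $m$-complete. With the convention that $\Sigma_{\omega+1}$ means c.e.\ in $\emptyset^{(\omega)}$, the theorem confirms the predicted level but corrects the side: it is the complement that is $\Sigma_{\omega+2}$ $m$-complete. The proof is in Section \ref{sec:computable}.

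One case remains open. For incomplete $T$ and $0<n<\omega$, Corollary \ref{cor:main} gives an exact criterion when $\Th(\cA)$ is allowed as an oracle. We have no analogue of condition (c) when only $T$ is allowed.

\begin{question}
Let $0<n<\omega$. Is there a Borel condition on pairs $(T,S)$, with $S$ a completion of $T$, which holds exactly when $D_\omega(\cA)\leT(T\oplus\cA)^{(n)}$ for all $\cA\models S$?
\end{question}

\section{Complete theories}\label{sec:complete}

Fix a complete $\cL$-theory $T$. We allow empty blocks of quantifiers and pass to prenex form without comment. Thus the classes $\exists_n$ and $\forall_n$ increase with $n$ and are closed under $\wedge$ and $\vee$. By induction on formulas, a theory is $n$-model complete as soon as every $\forall_{n+1}$ formula is equivalent to an $\exists_{n+1}$ formula.

Let $\Mod(T)$ be the set of models of $T$ with domain $\N$. For a set $p$ of sentences with parameters from $\N$, let $[p]$ be the set of $\cA\in\Mod(T)$ satisfying $p$. If $p$ has only finitely many parameters, then $[p]\neq\emptyset$ if and only if $p$ is consistent with $T$ and the inequalities between distinct parameters. So compactness applies to such $p$, and $\{\sigma : [p]\subseteq[\sigma]\}$ is c.e.\ in $T\oplus p$.

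We will often need to quantify away unwanted parameters. Given a sentence $\gamma$ and a tuple $\bar a$ from $\N$, write $\gamma=\gamma(\bar a,\bar b)$, where $\bar b$ lists the parameters of $\gamma$ outside $\bar a$. Let $\epsilon$ be the equality type of $(\bar a,\bar b)$, and put
\[ \gamma^{\bar a}(\bar y) := \exists\bar z\,\big(\epsilon(\bar y,\bar z)\wedge\gamma(\bar y,\bar z)\big). \]
If $\gamma$ is $\forall_j$, then $\gamma^{\bar a}$ is $\exists_{j+1}$. Renaming elements gives the following.
\begin{itemize}
\item[(R)] Every model in $[\gamma]$ satisfies $\gamma^{\bar a}(\bar a)$. Conversely, a countable model of $T$ satisfying $\gamma^{\bar a}(\bar u)$ is isomorphic to a model in $[\gamma]$ by a map taking $\bar u$ to $\bar a$.
\end{itemize}

\begin{definition}
For $0\leq k<\omega$, a set of formulas is \emph{$k$-bounded} if it is arithmetical in $T$ and all but finitely many of its members are $\forall_k$. It is \emph{$\omega$-bounded} if it is $k$-bounded for some finite $k$, and \emph{$(-1)$-bounded} if it is finite. A \emph{$k$-type} is a $k$-bounded set of $\cL$-formulas, in finitely many free variables, which is consistent with $T$. A \emph{$k$-condition} is a $k$-bounded set $p$ of sentences, with finitely many parameters, such that $[p]\neq\emptyset$.
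\end{definition}

There are countably many $k$-conditions, and the sets $[p]$ that they define are a basis for a topology $\tau_k$ on $\Mod(T)$. The topology $\tau_{-1}$ is Polish, since the elementary diagrams of the models form a $G_\delta$ subset of Cantor space. Each $\tau_k$ is obtained from $\tau_{-1}$ by declaring countably many closed sets to be open. So it is Polish too, and has the same Borel sets \cite[Lemmas 13.2 and 13.3]{Kechris}.

When $k$ is fixed, we say that a $k$-condition $p$ \emph{forces} a Borel set $P$, written $p\Vdash P$, if $P$ is $\tau_k$-comeager in $[p]$. The Baire property and the Baire category theorem give three facts.
\begin{itemize}
\item[(F1)] If $P$ is nonmeager in $[p]$, then some condition $q\supseteq p$ forces $P$.
\item[(F2)] If $p\Vdash P$, $q\Vdash Q$, and $[p]\cap[q]\neq\emptyset$, then $p\cup q$ is a condition forcing $P\cap Q$. In particular $P\cap Q\neq\emptyset$.
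\item[(F3)] If $\sigma$ is a sentence and $p\Vdash[\sigma]$, then $[p]\subseteq[\sigma]$.
\end{itemize}
For (F3), note that $[p]\setminus[\sigma]$ is open and meager.

We measure the complexity of subsets of $\Mod(T)$ in terms of the atomic diagram, independently of $k$. A set is $\boldsymbol\Pi_0$ if it is $[\sigma]$ for a quantifier-free sentence $\sigma$. The $\boldsymbol\Sigma_{j+1}$ sets are the countable unions of $\boldsymbol\Pi_j$ sets, and the $\boldsymbol\Pi_{j+1}$ sets are their complements. By Post's theorem, for all $X$, $e$, and $i$, the set of $\cA$ such that $i\in W_e^{(X\oplus\cA)^{(n)}}$ is $\boldsymbol\Sigma_{n+1}$.

The first lemma says that only $\forall_j$ information is needed to force a $\boldsymbol\Pi_j$ set. It is a version of the forcing arguments in \cite{AKMS,Chisholm,HK}. Allowing infinite conditions is what lets us state it with finitary formulas.

\begin{lemma}\label{lem:complexity}
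Let $0\leq j\leq k\leq\omega$ with $j$ finite. Suppose that a $k$-condition $p$ forces a $\boldsymbol\Pi_j$ set $P$. Then there is a $k$-condition $\Gamma$, consisting of $\forall_j$ sentences, such that $[p]\subseteq[\Gamma]$ and $\Gamma\Vdash P$.
\end{lemma}

\begin{proof}
We use induction on $j$. If $j=0$ and $P=[\sigma]$, take $\Gamma=\{\sigma\}$ and apply (F3).

Suppose that $j>0$. Write the complement of $P$ as $\bigcup_i P_i$ with each $P_i$ in $\boldsymbol\Pi_{j-1}$. Let $\bar a$ list the parameters of $p$, and let $\Gamma$ be the set of $\forall_j$ sentences $\sigma$, with parameters among $\bar a$, such that $[p]\subseteq[\sigma]$. This set is arithmetical in $T$, so it is a $k$-condition.

Assume that $\Gamma$ does not force $P$. By (F1), some $q\supseteq\Gamma$ forces some $P_i$. By induction there is a condition $\Gamma'$ of $\forall_{j-1}$ sentences with $[q]\subseteq[\Gamma']$ and $\Gamma'\Vdash P_i$. Since $P\cap P_i=\emptyset$, (F2) gives $[p]\cap[\Gamma']=\emptyset$. By compactness, $[p]\cap[\gamma]=\emptyset$ for some finite conjunction $\gamma$ of members of $\Gamma'$. By (R), no model in $[p]$ satisfies $\gamma^{\bar a}(\bar a)$. Hence the $\forall_j$ sentence $\neg\gamma^{\bar a}(\bar a)$ belongs to $\Gamma$. But every model in the nonempty set $[q]$ satisfies both $\Gamma$ and $\gamma$, a contradiction.
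\end{proof}

For a set $X$ and $n<\omega$, consider the Borel set
\[ C_n^X=\{\cA\in\Mod(T) : D_{n+1}(\cA)\leT(X\oplus\cA)^{(n)}\}. \]
The next lemma converts a computational hypothesis about this set into a statement about formulas.

\begin{lemma}\label{lem:density}
Let $0\leq n\leq k\leq\omega$ with $n$ finite, and suppose that $C_n^X$ is $\tau_k$-nonmeager. Then there is a $k$-type $p(\bar y)$ with the following properties.
\begin{enumerate}
\item Suppose that $\varphi(\bar x,\bar y)$ is $\forall_{n+1}$ and that $q(\bar x,\bar y)$ is a $k$-type containing $p\cup\{\varphi\}$. Then there is an $\exists_{n+1}$ formula $\nu(\bar x,\bar y)$ such that $q\cup\{\nu\}$ is consistent with $T$ and $T\cup p\models\nu\to\varphi$.
\item If $k>n$, then $T\cup p(\bar c)$ is $n$-model complete.
\end{enumerate}
\end{lemma}

\begin{proof}
There are only countably many indices. So for some $e$ the Borel set
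\[ C=\{\cA : W_e^{(X\oplus\cA)^{(n)}}\text{ is the set of $\forall_{n+1}$ sentences, with parameters, true in }\cA\} \]
is nonmeager, and some condition forces $C$. Write this condition as $p(\bar a)$, where $\bar a$ lists its distinct parameters and $p(\bar y)$ is a $k$-type. We may assume that $p$ says that the entries of $\bar y$ are distinct.

(1) Realize $q$ in a countable model. After renaming elements, we obtain a tuple $\bar b$ such that $q(\bar b,\bar a)$ is a condition. The set of $\cA$ for which the sentence $\varphi(\bar b,\bar a)$ belongs to $W_e^{(X\oplus\cA)^{(n)}}$ is a union $\bigcup_i P_i$ of $\boldsymbol\Pi_n$ sets, and
\[ C\cap\bigcup_i P_i=C\cap[\varphi(\bar b,\bar a)]. \]
Thus $q(\bar b,\bar a)$ forces $\bigcup_i P_i$, and by (F1) some $r\supseteq q(\bar b,\bar a)$ forces some $P_i$. Lemma \ref{lem:complexity} gives a condition $\Gamma$ of $\forall_n$ sentences with $[r]\subseteq[\Gamma]$ and $\Gamma\Vdash P_i$.

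Now $[p(\bar a)]\cap[\Gamma]$ contains $[r]$, so $p(\bar a)\cup\Gamma$ forces $C\cap P_i$ by (F2). It therefore forces $[\varphi(\bar b,\bar a)]$. By (F3) and compactness, there is a finite conjunction $\gamma$ of members of $\Gamma$ such that
\[ [p(\bar a)]\cap[\gamma]\subseteq[\varphi(\bar b,\bar a)]. \]
Let $\nu(\bar x,\bar y)=\gamma^{\bar b\bar a}(\bar x,\bar y)$, an $\exists_{n+1}$ formula. By (R), $T\cup p\models\nu\to\varphi$. In any model in $[r]$, the tuple $(\bar b,\bar a)$ realizes $q\cup\{\nu\}$.

(2) Let $\varphi(\bar x,\bar y)$ be $\forall_{n+1}$. Let $V$ be the set of $\exists_{n+1}$ formulas $\nu(\bar x,\bar y)$ such that $T\cup p\models\nu\to\varphi$. Since $V$ is arithmetical in $T$ and $k\geq n+1$, the set
\[ q=p\cup\{\varphi\}\cup\{\neg\nu : \nu\in V\} \]
is $k$-bounded. If it were consistent with $T$, it would contradict (1). So by compactness $\varphi$ is equivalent modulo $T\cup p$ to a finite disjunction of members of $V$.
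\end{proof}

We can now prove the model-theoretic half of the main theorem.

\begin{proposition}\label{prop:height}
Let $X$ be any set.
\begin{enumerate}
\item If $C_n^X=\Mod(T)$, then $h(T)\leq n$.
\item If $\bigcup_n C_n^X=\Mod(T)$, then $h(T)<\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Lemma \ref{lem:density} twice, with $k=n$ and with $k=n+1$. Call the resulting types $p_0(\bar y)$ and $p_1(\bar z)$, in disjoint variables. Conjoining their finitely many exceptional members, we may write them as
\[ p_0(\bar y)=\{\psi_0(\bar y)\}\cup\Gamma_0(\bar y),\qquad p_1(\bar z)=\{\psi_1(\bar z)\}\cup\Gamma_1(\bar z), \]
where $\Gamma_0$ consists of $\forall_n$ formulas and $\Gamma_1$ consists of $\forall_{n+1}$ formulas.

The theory $T\cup p_1(\bar c)$ is $n$-model complete. So there are $\exists_{n+1}$ formulas $\rho_0(\bar y,\bar w)$ and $\rho_1(\bar z,\bar w)$ such that it proves $\chi(\bar c)$, where
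\[ \chi(\bar w):=\forall\bar y\,\big(\psi_0(\bar y)\leftrightarrow\rho_0(\bar y,\bar w)\big)\wedge\forall\bar z\,\big(\psi_1(\bar z)\leftrightarrow\rho_1(\bar z,\bar w)\big). \]
As $T$ is complete, $T\models\exists\bar w\,\chi(\bar w)$. We show that $T\cup\{\chi(\bar c)\}$ is $n$-model complete. Every formula involving $\bar c$ is a substitution instance of an $\cL$-formula, so it is enough to treat an arbitrary $\cL$-formula $\varphi(\bar x)$.

By the $n$-model completeness of $T\cup p_1(\bar c)$ and compactness, there are an $\exists_{n+1}$ formula $\eta(\bar x,\bar z)$ and a finite conjunction $\gamma(\bar z)$ of members of $\Gamma_1$ such that
\begin{equation}\label{eq:one}
T\models\big(\psi_1(\bar z)\wedge\gamma(\bar z)\big)\to\forall\bar x\,\big(\varphi(\bar x)\leftrightarrow\eta(\bar x,\bar z)\big).
\end{equation}
By completeness, $T\models\exists\bar z\,(\psi_1\wedge\gamma)$. Hence
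\[ q(\bar z,\bar y)=p_0(\bar y)\cup\{\psi_1(\bar z),\gamma(\bar z)\} \]
is an $n$-type. Apply Lemma \ref{lem:density}(1) for $p_0$ to this type and the $\forall_{n+1}$ formula $\gamma$. We obtain an $\exists_{n+1}$ formula $\nu(\bar z,\bar y)$, consistent with $T\cup q$, such that $T\cup p_0\models\nu\to\gamma$. Only finitely many members of $\Gamma_0$ are needed for this implication. Conjoin them to $\nu$, which remains $\exists_{n+1}$ and consistent with $T\cup q$. Then
\begin{equation}\label{eq:two}
T\models\big(\psi_0(\bar y)\wedge\nu(\bar z,\bar y)\big)\to\gamma(\bar z),
\end{equation}
and, by completeness,
\begin{equation}\label{eq:three}
T\models\exists\bar y\,\exists\bar z\,\big(\psi_0(\bar y)\wedge\psi_1(\bar z)\wedge\nu(\bar z,\bar y)\big).
\end{equation}
By \eqref{eq:one} and \eqref{eq:two}, whenever $\bar y,\bar z$ are witnesses to \eqref{eq:three}, the formula $\eta(\bar x,\bar z)$ defines the same set as $\varphi(\bar x)$. It follows that
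\[ T\cup\{\chi(\bar c)\}\models\varphi(\bar x)\leftrightarrow\exists\bar y\,\exists\bar z\,\big(\rho_0(\bar y,\bar c)\wedge\rho_1(\bar z,\bar c)\wedge\nu(\bar z,\bar y)\wedge\eta(\bar x,\bar z)\big). \]
The right-hand side is $\exists_{n+1}$, as required.

(2) Some $C_n^X$ is $\tau_\omega$-nonmeager. By Lemma \ref{lem:density}(2), there is an $\omega$-type $p(\bar y)$ such that $T\cup p(\bar c)$ is $n$-model complete. Choose $m\geq n$ so that every member of $p$ is $\forall_m$. Given $\varphi(\bar x)$, there are an $\exists_{n+1}$ formula $\eta$ and a finite conjunction $\gamma$ of members of $p$ such that
\[ T\models\gamma(\bar y)\to\forall\bar x\,\big(\varphi(\bar x)\leftrightarrow\eta(\bar x,\bar y)\big). \]
Since $T\models\exists\bar y\,\gamma(\bar y)$, the formula $\varphi$ is equivalent modulo $T$ to the $\exists_{m+1}$ formula $\exists\bar y\,(\gamma\wedge\eta)$. Thus $h(T)\leq m$.
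\end{proof}

\section{Coding jumps}\label{sec:coding}

Proposition \ref{prop:height} provides models whose diagrams are not computable from too few jumps. We will pass to copies in which these diagrams are as complicated as possible. For one value of $m$ at a time we could use the Shore--Slaman join theorem \cite{SS}; join theorems are used to obtain dichotomies of this kind in \cite{GKN,Lutz}. To handle all $m$ at once, we iterate a uniform version of the Posner--Robinson theorem \cite{PR}. The proof of this version follows Jockusch and Shore \cite{JS}, and we include it because the uniformity and continuity are needed.

\begin{lemma}\label{lem:PR}
Suppose that $A$ is not c.e.\ in $Z$. There is a continuous map $F\colon2^\omega\to2^\omega$ such that, whenever $G=F(H)$,
\[ G\leT Z'\oplus A\oplus H\qquad\text{and}\qquad(G\oplus Z)'\oplus H\leT G\oplus Z\oplus A. \]
The two reductions do not depend on $A$, $Z$, or $H$.
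\end{lemma}

\begin{proof}
We build $G=\bigcup_e\sigma_e$, starting from the empty string $\sigma_0$. Given $\sigma_e$, the set
\[ W=\{i : \Phi_e^{\mu\oplus Z}(e)\text{ halts for some finite string }\mu\supseteq\sigma_e0^i1\} \]
is c.e.\ in $Z$, so it differs from $A$. Let $i$ be the least number on which they differ. If $i\in W\setminus A$, let $\mu$ be the first witness to $i\in W$ found in a fixed $Z$-computable search. If $i\in A\setminus W$, let $\mu=\sigma_e0^i1$. Let $\sigma_{e+1}$ be $\mu$ followed by the bit $H(e)$.

This construction is continuous in $H$ and uniformly computable from $Z'\oplus A\oplus H$. Given $\sigma_e$, we can read $i$ from $G$. We have $e\in(G\oplus Z)'$ if and only if $i\notin A$. Knowing whether $i\in A$, we can use $Z$ to recover $\mu$, and then read $H(e)$ and $\sigma_{e+1}$ from $G$. This gives the second reduction.
\end{proof}

The next lemma is Knight's upward closure theorem \cite{Knight}, with the complexity of the isomorphism recorded.

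\begin{lemma}\label{lem:knight}
Suppose that $D_1(\cA)\nleT\cA$ and $\cA\leT Y$. Then there is a structure $\cB\eqT Y$ which is isomorphic to $\cA$ by a $Y$-computable isomorphism.
\end{lemma}

\begin{proof}
Outside any finite set $K$ there are $u,v$ whose transposition is not an automorphism of $\cA$. Otherwise, to decide an existential sentence $\exists\bar y\,\theta(\bar a,\bar y)$ it would be enough to try witnesses from $K$, $\bar a$, and any $|\bar y|$ further elements, so that $D_1(\cA)\leT\cA$. Such $u,v$ can be found by an $\cA$-computable search.

We build a permutation $g$ of $\N$ and let $\cB$ be the pullback of $\cA$ along $g$. Fix a computable list $\alpha_0,\alpha_1,\ldots$ of the atomic sentences with parameters. At stage $s$, suppose that $g$ has been defined on $[0,l)$, and find $u,v$ as above outside its range. Let $g_0$ extend $g$ by sending $l,l+1$ to $u,v$ and then listing the unused numbers in increasing order. Define $g_1$ in the same way with $u,v$ interchanged.

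Call an atomic sentence \emph{sensitive} in a structure if its truth value changes when the parameters $l$ and $l+1$ are interchanged. The pullbacks along $g_0$ and $g_1$ have the same nonempty set of sensitive sentences, and they disagree on each of them. Let $\alpha_i$ be the first one. Let $l'$ be the least number greater than $l+2$ and all parameters of $\alpha_0,\ldots,\alpha_i$. Extend $g$ to $[0,l')$ using $g_0$ or $g_1$, chosen so that $\alpha_i$ is true in the pullback if and only if $s\in Y$.

The resulting $g$ is a $Y$-computable permutation, so $\cB\leT Y$. From $\cB$ and $l$ we can recover $i$, then $Y(s)$ and $l'$. Hence $Y\leT\cB$.
\end{proof}

\maintheorem*

\begin{proof}
(1) If $h=\omega$, this is the crude bound. Otherwise, let $\chi$ witness the height and fix $\bar a$ with $\cA\models\chi(\bar a)$. Given $\varphi$, we use $T$ to find $\exists_{h+1}$ formulas equivalent to $\varphi$ and to $\neg\varphi$ modulo $T\cup\{\chi(\bar c)\}$. Interpreting $\bar c$ as $\bar a$, we decide an instance of $\varphi$ by using $D_h(\cA)\leT\cA^{(h)}$ to search for a witness to one of them.

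(2) Fix any set $X$. We claim that there is $\cA\models T$ such that, with $Z=X\oplus\cA$,
\begin{equation}\label{eq:hard}
D_{m+1}(\cA)\nleT Z^{(m)}\quad\text{for all }m<h.
\end{equation}
If $h=\omega$, this is Proposition \ref{prop:height}(2). If $h$ is finite, Proposition \ref{prop:height}(1) gives a model satisfying \eqref{eq:hard} for $m=h-1$. The smaller values of $m$ follow, because $D_{m+1}(\cA)\leT Z^{(m)}$ implies $D_{m+2}(\cA)\leT D_{m+1}(\cA)'\leT Z^{(m+1)}$.

For $m<h$, let $A_m$ be the complement of $D_{m+1}(\cA)$. Since $D_{m+1}(\cA)$ is c.e.\ in $Z^{(m)}$, uniformly in $m$, we have $A_m\leT Z^{(m+1)}$ uniformly. By \eqref{eq:hard}, $A_m$ is not c.e.\ in $Z^{(m)}$. Let $F_m$ be the map given by Lemma \ref{lem:PR} for $A_m$ and $Z^{(m)}$.

Choose sets $G_m$, for finite $m\leq h$, such that
\[ G_m=F_m(G_{m+1})\quad\text{for all }m<h. \]
If $h$ is finite, start with $G_h=\emptyset$ and work downwards. If $h=\omega$, the same procedure solves any finite number of the equations. Each equation defines a closed subset of the compact space $(2^\omega)^\omega$, so they have a common solution.

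Put $Y_m=G_m\oplus Z^{(m)}$. The first reduction in Lemma \ref{lem:PR} gives $Y_m\oplus A_m\leT Y_{m+1}$. The second gives $Y_m'\oplus G_{m+1}\leT Y_m\oplus A_m$. Since $Z^{(m+1)}\leT Y_m'$, it follows that
\[ Y_m'\leT Y_{m+1}\leT Y_m\oplus D_{m+1}(\cA)\qquad(m<h). \]
All of these reductions are uniform in $m$. Composing them, we get $Y_0^{(m)}\leT Y_m\leT Y_0\oplus D_m(\cA)$, uniformly for finite $m\leq h$. Therefore
\begin{equation}\label{eq:join}
Y_0^{(m)}\leT Y_0\oplus D_m(\cA)\quad\text{for all }m\leq h,
\end{equation}
where the case $m=h=\omega$ follows from the uniformity.

By \eqref{eq:hard} for $m=0$, Lemma \ref{lem:knight} applies to $\cA$ and $Y_0$. Let $\cB\eqT Y_0$ be the copy that it provides. Each $D_m(\cB)$ computes $Y_0$, hence the isomorphism, and hence $D_m(\cA)$. By \eqref{eq:join} and the crude bound, $D_m(\cB)\eqT\cB^{(m)}$ for all $m\leq h$. Moreover $X\leT\cB$.

The set of all $Y$ that are Turing equivalent to a model with the property in (2) is Borel and closed under Turing equivalence. Since $X$ was arbitrary, it is cofinal in the Turing degrees. By Martin's cone theorem \cite{Martin68,Martin75}, every such set contains a cone.
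\end{proof}

Corollary \ref{cor:main} follows. The implication from (1) to (2) is Theorem \ref{thm:main}(1), we get (3) from (2) by taking $X=T$, and the implication from (3) to (1) is Proposition \ref{prop:height}(1).

\section{Incomplete theories}\label{sec:incomplete}

For an incomplete theory, an algorithm for the elementary diagram must also find out which completion it is working in. Condition (c) says that this can be done by collecting existential facts.

\incompletetheorem*

\begin{proof}
(1) Suppose that the stated condition holds, and let $\cA\models T$. Take $\chi$ for the completion $S=\Th(\cA)$, and interpret $\bar c$ by a tuple satisfying $\chi$ in $\cA$. Let $W$ be the $T$-c.e.\ set in (c). The quantifier-free diagram of $\cA$ implies every true existential sentence, so together with $W$ it implies $S\cup\{\chi(\bar c)\}$. By (b), $W$ and this diagram axiomatize the elementary diagram of $\cA$. The elementary diagram is therefore c.e.\ in $T\oplus\cA$. Being complete, it is computable from $T\oplus\cA$.

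Conversely, suppose that $T$ is relatively decidable and let $S$ be a completion. Corollary \ref{cor:main}, applied to $S$ with $n=0$ and $X=T$, gives $\chi$ satisfying (a) and (b). We verify (c) for this same $\chi$, taking $S$ to be deductively closed.

Work in $\Mod(S)$ with the topology $\tau_{-1}$. For every $\cA\models S$, the set $S$ is c.e.\ in $T\oplus\cA$. So there are an index $e$ and a condition $\{\psi(\bar a)\}$ forcing
\[ C=\{\cA : W_e^{T\oplus\cA}=S\}. \]
There is a $T$-c.e.\ set $V$ of pairs $(\gamma,\sigma)$, where $\gamma$ is a quantifier-free sentence with parameters and $\sigma$ is an $\cL$-sentence, such that $\sigma\in W_e^{T\oplus\cA}$ if and only if $\cA\models\gamma$ for some $(\gamma,\sigma)\in V$. The set $C$ meets every nonempty open subset of $[\psi(\bar a)]$. Hence $\sigma\in S$ if and only if $[\psi(\bar a)\wedge\gamma]\neq\emptyset$ for some $(\gamma,\sigma)\in V$. By (R), this says that
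\begin{equation}\label{eq:enum}
\sigma\in S\iff S\models\exists\bar y\,\big(\psi(\bar y)\wedge\gamma^{\bar a}(\bar y)\big)\text{ for some }(\gamma,\sigma)\in V.
\end{equation}

Let $S^*=S\cup\{\chi(\bar c)\}$. By (b), $\psi(\bar y)$ is equivalent modulo $S^*$ to an existential formula $\rho(\bar y,\bar c)$. Let $\xi_\gamma$ be the existential sentence $\exists\bar y\,(\rho(\bar y,\bar c)\wedge\gamma^{\bar a}(\bar y))$, and consider the $T$-c.e.\ set
\[ W=\{\chi(\bar c)\}\cup\{\xi_\gamma\to\sigma : (\gamma,\sigma)\in V\}. \]
Modulo $S^*$, each $\xi_\gamma$ is equivalent to the $\cL$-sentence in \eqref{eq:enum}, which $S$ either proves or refutes. If $S$ proves it and $(\gamma,\sigma)\in V$, then $\sigma\in S$. Thus $S^*\models W$. Also by \eqref{eq:enum}, every $\sigma\in S$ follows from $W$ and one of the sentences $\xi_\gamma$ proved by $S^*$. This gives (c).

(2) If a completion has height $\omega$, Theorem \ref{thm:main} gives a model $\cA$ which computes $T$ and has $D_\omega(\cA)\eqT\cA^{(\omega)}$. Then $D_\omega(\cA)$ is not arithmetical in $T\oplus\cA$.

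Conversely, suppose that $S=\Th(\cA)$ has finite height $n$, witnessed by $\chi$. If $\varphi(\bar x)$ is equivalent to $\eta(\bar x,\bar c)$ modulo $S\cup\{\chi(\bar c)\}$, then it is equivalent to $\exists\bar y\,(\chi(\bar y)\wedge\eta(\bar x,\bar y))$ modulo $S$. So $S$ itself is $m$-model complete for some $m$. The equivalence of a $\forall_{m+1}$ formula with an $\exists_{m+1}$ formula is expressed by a $\forall_{m+2}$ sentence. Using $D_{m+2}(\cA)$ to search for such equivalences, we can find an $\exists_{m+1}$ equivalent of any formula by recursion on its construction. Hence $D_\omega(\cA)\leT D_{m+2}(\cA)\leT\cA^{(m+2)}$.
\end{proof}

\section{Computable models}\label{sec:computable}

The proof of Theorem \ref{thm:goncharov} has two parts. We first write down c.e.\ theories for which the existence of a computable model is a $\Sigma^0_2(\emptyset^{(\omega)})$-hard question. We then absorb each of them into a complete decidable theory.

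Let $\cL_0$ consist of a unary function $f$ and unary predicates $P,Q,B_0,B_1,\ldots$. We allow $\cL_0$-structures to have any nonempty countable domain. By Rabin's theorem \cite{Rabin}, satisfiability is decidable for first-order sentences with equality, one unary function, and any number of unary predicates; see also \cite[Chapter 7]{BGG}.

We use the standard device of coding a tree into $1$-types (see, e.g., \cite{Hirschfeldt}). Fix an infinite computable binary tree with no computable path. There are infinitely many minimal strings outside the tree. List them computably and without repetition as $\mu_0,\mu_1,\ldots$. Let $\lambda_i(x)$ be the quantifier-free formula saying that the sequence of truth values $B_0(x),B_1(x),\ldots$ begins with $\mu_i$. An element satisfying $\lambda_i$ has \emph{label} $i$, and a structure is \emph{labelled} if all of its elements have labels. An element has at most one label. In a computable structure every element has one, since its sequence of truth values is computable and so leaves the tree.

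\begin{lemma}\label{lem:arithmetic}
Let $J$ be $\Sigma^0_2(\emptyset^{(\omega)})$. There is a computable array of $\cL_0$-sentences $\delta_{e,s}$ such that the theories $\Delta_e=\{\delta_{e,s} : s\in\omega\}$ have the following properties.
\begin{enumerate}
\item If $e\notin J$, then $\Delta_e$ has no labelled model.
\item If $e\in J$, then $\Delta_e$ has a computable model whose theory computes $\emptyset^{(\omega)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a computable array of prenex sentences of arithmetic $\pi_{e,i,j}$ such that
\[ e\in J\iff\exists i\,\forall j\;\;\N\models\pi_{e,i,j}. \]
Indeed, for some Turing functional $\Phi$, we have $e\in J$ if and only if $\Phi^{\emptyset^{(\omega)}}(e,i)$ diverges for some $i$. Let $\pi_{e,i,j}$ say that if $\Phi(e,i)$ halts with the $j$th binary string as its oracle, then that string is not an initial segment of $\emptyset^{(\omega)}$. For each fixed string this is an arithmetical statement.

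Identify the prenex sentences of arithmetic with the natural numbers by a computable bijection, so that labels can also be read as sentences. If $\alpha$ is $\exists v\,\beta(v)$ or $\forall v\,\beta(v)$, its \emph{instances} are the sentences obtained by substituting a numeral for $v$ in $\beta$. Say that $y$ is a \emph{child} of $x$ if $f(y)=x$ and $y\neq x$. Let $\Delta$ be the c.e.\ theory with the following axioms, for each prenex sentence $\alpha$.
\begin{enumerate}
\item[(i)] Some element has label $\alpha$.
\item[(ii)] If $\alpha$ has a quantifier, then for each instance $\beta$ of $\alpha$: every element with label $\alpha$ has a child with label $\beta$.
\item[(iii)] If $\alpha$ has a quantifier, then for each $\beta$ which is not an instance of $\alpha$: no element with label $\alpha$ has a child with label $\beta$.
\item[(iv)] If $\alpha$ is quantifier-free: every element with label $\alpha$ satisfies $P$ if $\alpha$ is true, and satisfies $\neg P$ if $\alpha$ is false.
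\end{enumerate}
For each finite word $w$ in the letters $\exists,\forall$, define an $\cL_0$-formula $t_w(x)$. For the empty word it is $P(x)$. The formula $t_{\exists w}(x)$ says that some child of $x$ satisfies $t_w$, and $t_{\forall w}(x)$ says that every child does. If $\alpha$ has quantifier prefix $w$, let $\alpha^\dagger$ be the sentence $\exists x\,(\lambda_\alpha(x)\wedge t_w(x))$.

Consider a labelled model of $\Delta$. If $\alpha$ has a quantifier, then the labels of the children of an element with label $\alpha$ are exactly the instances of $\alpha$. By induction on the prefix $w$ of $\alpha$, an element with label $\alpha$ satisfies $t_w$ if and only if $\N\models\alpha$. Hence
\begin{equation}\label{eq:truth}
\text{a labelled model of $\Delta$ satisfies $\alpha^\dagger$ if and only if $\N\models\alpha$.}
\end{equation}

Let $\Delta_e$ consist of $\Delta$, the sentence $\exists x\,Q(x)$, and the sentences
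\[ \big(\exists x\,(Q(x)\wedge\lambda_i(x))\big)\to\pi_{e,i,j}^\dagger\qquad(i,j\in\omega), \]
enumerated uniformly in $e$. In a labelled model of $\Delta_e$, some element of $Q$ has a label $i$. By \eqref{eq:truth}, $\N\models\pi_{e,i,j}$ for all $j$, and so $e\in J$. This proves (1).

For (2), let $i$ witness that $e\in J$. Take as elements the pairs $(\alpha,\bar n)$, where $\alpha$ is a prenex sentence and $\bar n$ is a sequence of numbers no longer than its prefix. Give $(\alpha,\bar n)$ the label $\beta$ obtained by instantiating the first $|\bar n|$ quantifiers of $\alpha$ with $\bar n$. To do so, let the truth values of the $B_j$ at this element follow $\mu_\beta$ and then be false. Let $f$ delete the last entry of $\bar n$, fixing the pairs with $\bar n$ empty. Let $P$ hold of the elements labelled by true quantifier-free sentences, and let $Q$ hold of the elements with label $i$. This is a computable labelled model of $\Delta$. By \eqref{eq:truth}, it satisfies $\Delta_e$ and its theory computes $\emptyset^{(\omega)}$.
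\end{proof}

Add a binary relation $E$ to $\cL_0$. Let $U$ say that $E$ is an equivalence relation whose classes are closed under $f$, and that every satisfiable $\cL_0$-sentence is true in infinitely many classes. This theory is consistent, by taking a disjoint union, and it is computably axiomatized by Rabin's theorem.

Given an $\cL_0$-formula $\varphi(\bar x)$, with $\bar x$ a nonempty tuple containing its free variables, let $\varphi^{\loc}(\bar x)$ say that the entries of $\bar x$ lie in one class and satisfy $\varphi$ in that class. We call such formulas \emph{local}. In particular, $xEy$ is equivalent to a local formula.

\begin{lemma}\label{lem:local}
The theory $U$ is complete and decidable. Modulo $U$, every formula with a free variable is equivalent to a Boolean combination of local formulas.
\end{lemma}

\begin{proof}
Take two $\omega$-saturated models of $U$, and consider the pairs of finite tuples $\bar a,\bar b$ whose corresponding subtuples satisfy the same local formulas. Such a pair satisfies the same atomic formulas, and the pair of empty tuples is allowed. It suffices to verify the back-and-forth property. Let $a'$ be an element of the first model.

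Suppose that the class of $a'$ meets $\bar a$ in a nonempty subtuple $\bar a_0$, and let $\bar b_0$ be the corresponding subtuple of $\bar b$. Whenever $\varphi^{\loc}(\bar a_0,a')$ holds, so does $(\exists y\,\varphi)^{\loc}(\bar b_0)$. By saturation there is $b'$ such that $(\bar b_0,b')$ satisfies the same local formulas as $(\bar a_0,a')$.

Suppose instead that the class of $a'$ misses $\bar a$. Whenever $\varphi^{\loc}(a')$ holds, the sentence $\exists y\,\varphi$ is satisfiable, so it holds in infinitely many classes of the second model. By saturation there is $b'$, in a class missing $\bar b$, which satisfies the same local formulas as $a'$.

In both cases $\bar aa',\bar bb'$ is again a pair of the required kind. The other direction is symmetric.
\end{proof}

\goncharovtheorem*

\begin{proof}
We begin with the upper bound. It is an arithmetical property of an index to give a decidable theory, a complete decidable theory, a computable structure, or a decidable structure. For the last of these, one asks for a computable set satisfying Tarski's truth conditions for the structure. The statement that a computable structure satisfies every sentence of a decidable theory is $\Pi^0_1(\emptyset^{(\omega)})$. So the statement that every computable structure either fails to be a model or is decidable is $\Pi^0_2(\emptyset^{(\omega)})$.

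For hardness, let $J$ be $\Sigma^0_2(\emptyset^{(\omega)})$-complete, and take the sentences $\delta_{e,s}$ from Lemma \ref{lem:arithmetic}. Add a relation symbol $R_{s,\varphi}(\bar x)$ for each $s$ and each $\cL_0$-formula $\varphi(\bar x)$ with $\bar x$ nonempty. This language does not depend on $e$. Let $T_e$ be $U$ together with the definitions
\[ \forall\bar x\,\big(R_{s,\varphi}(\bar x)\leftrightarrow(\neg\delta_{e,s}\wedge\varphi)^{\loc}(\bar x)\big). \]
As a definitional expansion of $U$, the theory $T_e$ is complete and decidable, uniformly in $e$. We show that all of its computable models are decidable if and only if $e\notin J$.

Suppose that $e\notin J$ and that $\cM$ is a computable model of $T_e$. Each class of $\cM$ is a labelled $\cL_0$-structure, so by Lemma \ref{lem:arithmetic} it fails some $\delta_{e,s}$. If $\bar a$ lies in one class, we can therefore search for $s$ such that $R_{s,\varphi}(\bar a)$ or $R_{s,\neg\varphi}(\bar a)$ holds. The search terminates and decides $\varphi^{\loc}(\bar a)$. If $\bar a$ meets more than one class, then $\varphi^{\loc}(\bar a)$ is false. Thus we can decide all local formulas in $\cM$, uniformly. By Lemma \ref{lem:local}, every formula is equivalent modulo $T_e$ to a Boolean combination of local formulas, and we can find one by searching for a proof. So $\cM$ is decidable.

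Suppose that $e\in J$. Let $\cB$ be the computable model of $\Delta_e$ from Lemma \ref{lem:arithmetic}(2). Since $T_e$ is decidable, it has a computable model. Adjoin $\cB$ to that model as one new class, and declare every $R_{s,\varphi}$ false on every tuple meeting $\cB$. The resulting structure is computable and satisfies $U$. It also satisfies the definitions of the $R_{s,\varphi}$, since every $\delta_{e,s}$ is true in $\cB$. Its elementary diagram computes $\Th(\cB)$ and hence $\emptyset^{(\omega)}$, so it is not decidable.
\end{proof}

The same theories show that the cone in Theorem \ref{thm:main} cannot be taken to be the cone above $T$.

\begin{corollary}\label{cor:cone}
There is a complete decidable theory of height $\omega$ all of whose computable models are decidable.
\end{corollary}

\begin{proof}
If $e\in J$, then $T_e$ has a computable model whose elementary diagram is not arithmetical, so $h(T_e)=\omega$ by Theorem \ref{thm:main}(1). The set $\{e : h(T_e)=\omega\}$ is arithmetical by the definition of height, while $J$ is not. Hence $h(T_e)=\omega$ for some $e\notin J$.
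\end{proof}

\begin{thebibliography}{GHLLM03}

\bibitem[AGLRZ25]{AGLRZ}
U.~Andrews, D.~Gonzalez, S.~Lempp, D.~Rossegger, and H.~Zhu.
The Borel complexity of the class of models of first-order theories.
\emph{Proc. Amer. Math. Soc.}, 153:4013--4024, 2025.

\bibitem[AKMS89]{AKMS}
C.~Ash, J.~Knight, M.~Manasse, and T.~Slaman.
Generic copies of countable structures.
\emph{Ann. Pure Appl. Logic}, 42:195--205, 1989.

\bibitem[BGG97]{BGG}
E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich.
\emph{The Classical Decision Problem}. Springer, 1997.

\bibitem[Chi90]{Chisholm}
J.~Chisholm.
Effective model theory vs.\ recursive model theory.
\emph{J. Symbolic Logic}, 55:1168--1191, 1990.

\bibitem[CMS21]{CMS}
J.~Chubb, R.~Miller, and R.~Solomon.
Model completeness and relative decidability.
\emph{Arch. Math. Logic}, 60:721--735, 2021.

\bibitem[GHLLM03]{GHLLM}
S.~Goncharov, V.~Harizanov, M.~Laskowski, S.~Lempp, and C.~McCoy.
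Trivial, strongly minimal theories are model complete after naming constants.
\emph{Proc. Amer. Math. Soc.}, 131:3901--3912, 2003.

\bibitem[GKN21]{GKN}
V.~Gregoriades, T.~Kihara, and K.~M. Ng.
Turing degrees in Polish spaces and decomposability of Borel functions.
\emph{J. Math. Log.}, 21, 2021.

\bibitem[Hir06]{Hirschfeldt}
D.~Hirschfeldt.
Computable trees, prime models, and relative decidability.
\emph{Proc. Amer. Math. Soc.}, 134:1495--1498, 2006.

\bibitem[HKM02]{HKM}
V.~Harizanov, J.~Knight, and A.~Morozov.
Sequences of $n$-diagrams.
\emph{J. Symbolic Logic}, 67:1227--1247, 2002.

\bibitem[HTK22]{HK}
M.~Harrison-Trainor and M.~Kretschmer.
Infinitary logic has no expressive efficiency over finitary logic.
arXiv:2209.05615, 2022.

\bibitem[HTT26]{HT}
M.~Harrison-Trainor and L.~Tan.
Characterizing relative decidability in terms of model completeness.
arXiv:2604.17039, 2026.

\bibitem[JS84]{JS}
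C.~Jockusch and R.~Shore.
Pseudo-jump operators. II: Transfinite iterations, hierarchies and minimal covers.
\emph{J. Symbolic Logic}, 49:1205--1236, 1984.

\bibitem[Kec95]{Kechris}
A.~Kechris.
\emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[Kei65]{Keisler}
H.~J. Keisler.
Finite approximations of infinitely long formulas.
In \emph{The Theory of Models}, pages 158--169. North-Holland, 1965.

\bibitem[Kni86]{Knight}
J.~Knight.
Degrees coded in jumps of orderings.
\emph{J. Symbolic Logic}, 51:1034--1042, 1986.

\bibitem[Lut23]{Lutz}
P.~Lutz.
The Solecki dichotomy and the Posner--Robinson theorem are almost equivalent.
arXiv:2301.07259, 2023.

\bibitem[Mar68]{Martin68}
D.~A. Martin.
The axiom of determinateness and reduction principles in the analytical hierarchy.
\emph{Bull. Amer. Math. Soc.}, 74:687--689, 1968.

\bibitem[Mar75]{Martin75}
D.~A. Martin.
Borel determinacy.
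\emph{Ann. of Math.}, 102:363--371, 1975.

\bibitem[PR81]{PR}
D.~Posner and R.~Robinson.
Degrees joining to $\mathbf{0}'$.
\emph{J. Symbolic Logic}, 46:714--722, 1981.

\bibitem[Rab69]{Rabin}
M.~Rabin.
Decidability of second-order theories and automata on infinite trees.
\emph{Trans. Amer. Math. Soc.}, 141:1--35, 1969.

\bibitem[SS99]{SS}
R.~Shore and T.~Slaman.
Defining the Turing jump.
\emph{Math. Res. Lett.}, 6:711--722, 1999.

\end{thebibliography}

\end{document}
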